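\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Besov}{\dot{B}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\mm}{\mathfrak{m}}

\title[Sharp Besov exponents]{Sharp Besov exponents for higher order perturbation estimates in quasi-Banach Schatten spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $0<p_1,\dots,p_n<\infty$ and suppose that $p:=(\sum_i p_i^{-1})^{-1}\le 1$. We study the estimate
\[
\Vert T_{f^{[n]}}:S_{p_1}\times\dots\times S_{p_n}\to S_p\Vert\le C(\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^s_{a,b}})
\]
for the Schur multiplier of the $n$-th order divided difference. Put $r^{-1}=\sum_i\max(p_i^{-1}-1,0)$. For $a\ne r$ the estimate holds if and only if $s=n+\frac1a$, $a<r$, $b\le1$ and $b<\frac{p}{1-p}$. For $a=r$ it holds for some $s,b$ if and only if no two consecutive $p_i$ are at most $1$. In the latter case we find the exact range of $b$ when all $p_i>1$ and when $n=1$, and we bound it from both sides in general. This answers a question of Caspers and Huisman.
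\end{abstract}

\maketitle

\section{Introduction}

Since the work of Krein, Lifschitz, Birman and Solomyak, the behaviour of an operator function $f(A)$ under a perturbation of $A$ has been studied through divided differences. The $n$-th Taylor remainder of $f(A+V)$ is obtained by applying to $(V,\dots,V)$ a multilinear Schur multiplier with symbol $f^{[n]}$. Bounds for this multiplier on Schatten classes therefore give Lipschitz estimates, higher order differentiability and spectral shift functions. We refer to \cite{ST} for an account of the theory.

The problem we consider is the following. Fix $n\ge1$ and $0<p_1,\dots,p_n<\infty$, and let $p=(\sum_ip_i^{-1})^{-1}$. Write $\Vert\psi\Vert_{\mm}=\Vert\psi\Vert_{\mm_{p_1,\dots,p_n}}$ for the norm of the Schur multiplier $T_\psi:S_{p_1}\times\dots\times S_{p_n}\to S_p$. Let $s\in\R$ and $0<a,b\le\infty$. We call $(s,a,b)$ \emph{admissible} if there is a constant $C$ such that
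\begin{equation}\label{Eqn=Main}
\Vert f^{[n]}\Vert_{\mm}\le C\big(\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^s_{a,b}}\big)
\end{equation}
for all $f\in C^n(\R)$ for which the right hand side is finite. Which triples are admissible?

For $p>1$ the Besov term is superfluous. This is due to Potapov and Sukochev \cite{PS} for $n=1$ and to Potapov, Skripka and Sukochev \cite{PSS} in general. For $p=1$ the sufficiency of $\Besov^n_{\infty,1}$ goes back to Peller \cite{Peller90,Peller06}, and boundedness of $f^{(n)}$ alone is not enough (see \cite{Davies} for $n=1$ and \cite{CLPST} for $n=2$).

For $p<1$ the first results are Peller's necessary and sufficient conditions on the circle \cite{Peller87}. Put $p^\sharp=\frac p{1-p}$, with $1^\sharp=\infty$. On the line, McDonald and Sukochev \cite{MS} used wavelets to show that $(\frac1p,p^\sharp,p)$ is admissible for $n=1$. They also showed that no non-constant periodic function is Lipschitz in $S_p$; see \cite{MSZ} for a strengthening. Caspers and Huisman \cite{CH} then proved that $(n-1+\frac1p,p^\sharp,p)$ is admissible for every $n$, provided that
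\begin{equation}\label{Eqn=CH}
p_1,\dots,p_n\ge1,\qquad \sum_{i=2}^n p_i^{-1}\le1,\qquad\sum_{i=1}^{n-1}p_i^{-1}\le1 .
\end{equation}
They asked for admissible triples for arbitrary exponents \cite[Question 5.1]{CH}, expecting that more regularity would be needed. As far as we know, theirs is the only multilinear estimate of the form \eqref{Eqn=Main} with $p<1$.

\vspace{0.3cm}

To state our result we set
\[
\Lambda=\{i: p_i\le1\},\qquad \frac1r=\sum_{i\in\Lambda}\Big(\frac1{p_i}-1\Big),
\]
and, if $\Lambda\neq\emptyset$,
\[
\frac1{p_\Lambda}=\sum_{i\in\Lambda}\frac1{p_i},\qquad \sigma_-=\sum_{i<\min\Lambda}\frac1{p_i},\qquad\sigma_+=\sum_{i>\max\Lambda}\frac1{p_i}.
\]

\begin{theorem}\label{Thm=Main}
Let $0<p_1,\dots,p_n<\infty$ and $p\le1$. Every admissible triple satisfies
\begin{equation}\label{Eqn=Nec}
s=n+\frac1a,\qquad a\le r,\qquad b\le1,\qquad b<p^\sharp .
\end{equation}
Conversely, assume \eqref{Eqn=Nec}.
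\begin{enumerate}[\rm(i)]
\item If $a<r$, then $(s,a,b)$ is admissible.
\item If $a=r$ and $\Lambda=\emptyset$, then $(s,a,b)$ is admissible.
\item If $a=r$ and $\Lambda$ contains two consecutive integers, then $(s,a,b)$ is not admissible.
\item Let $a=r$ and let $\Lambda\ne\emptyset$ contain no two consecutive integers. Then $(s,a,b)$ is not admissible if $b>p_\Lambda$. It is admissible if $b\le p$, and more generally if
\[
\frac1b\ge\frac1p-\kappa_--\kappa_+\quad\text{for some }\kappa_\pm\in[0,\tfrac12)\text{ with }\kappa_\pm\le\sigma_\pm .
\]
\end{enumerate}
\end{theorem}

The theorem determines, for all exponents, the pairs $(s,a)$ that occur in an admissible triple. It also determines the range of $b$, except in part of case (iv); see Section \ref{Sect=Discussion}. We point out three consequences.

First, the estimate of \cite{CH} holds without the restriction \eqref{Eqn=CH}. Indeed, $p^\sharp<r$ when $n\ge2$ and $p<1$, and the other cases are covered by (ii) and (iv).

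Second, much less regularity suffices. If all $p_i>1$, then $r=\infty$ and $\Besov^n_{\infty,b}$ is admissible exactly when $b\le1$ and $b<p^\sharp$. So $n$ derivatives are enough however small $p$ is, in place of $n-1+\frac1p$. Peller's class $\Besov^n_{\infty,1}$ then works if and only if $p>\frac12$.

Third, for $n=1$ and $p<1$ the admissible triples are those with $s=1+\frac1a$ and
\[
\big(a=p^\sharp,\ b\le p\big)\qquad\text{or}\qquad\big(a<p^\sharp,\ b<p^\sharp,\ b\le1\big).
\]
The first alternative shows that the indices in \cite{MS} cannot be raised. The second gives new classes, for instance $\Besov^2_{1,1}$ when $p>\frac12$.

As in \cite{MS,CH} we expand $f$ in wavelets, and as in \cite{CH} we treat a single wavelet by a Fourier series on the circle. We do not use induction on $n$. Instead we write the divided difference of a wavelet as a sum of elementary tensors in which \emph{every} factor decays like $1/t$. This localises all $n$ arguments at once and produces the exponent $r$. To sum over the scales we use the maximal ergodic theorem of Junge and Xu \cite{JX}. It allows us to split off, on the left and on the right, two Schatten class factors that do not depend on the scale. The remaining sum is then taken in $S_b$ rather than in $S_p$.

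\vspace{0.3cm}

\noindent{\bf Contents.} Section \ref{Sect=Prelim} fixes notation and recalls the results that we use. Section \ref{Sect=Wavelet} contains the estimates for wavelet sums. The positive part of Theorem \ref{Thm=Main} is deduced in Section \ref{Sect=Suff} and the negative part is proved in Section \ref{Sect=Nec}.

\section{Preliminaries}\label{Sect=Prelim}

\subsection{General notation}
From now on $p\le1$. The symbol $\lesssim$ denotes an inequality up to a constant that depends only on the exponents and on auxiliary functions fixed in advance. We write $\langle t\rangle=(1+t^2)^{1/2}$ and $1/0=\infty$. We fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. For a doubly indexed family $c=(c_{j,k})$ we put
\[
\Vert c\Vert_{a,b}=\big\Vert\big(\Vert(c_{j,k})_k\Vert_{\ell^a}\big)_j\big\Vert_{\ell^b}.
\]

\subsection{Homogeneous Besov spaces}
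Let $(\Delta_j)_{j\in\Z}$ be the Littlewood--Paley operators of an even smooth dyadic partition of unity. Then $\Vert f\Vert_{\Besov^s_{a,b}}=\Vert(2^{js}\Vert\Delta_jf\Vert_a)_j\Vert_{\ell^b}$. This decreases in $b$, so admissibility is preserved when $b$ is lowered. By the atomic decomposition \cite{FJ}, for fixed $\psi\in C_c^\infty(\R)$ and all finitely supported $c$,
\begin{equation}\label{Eqn=Atoms}
\Big\Vert\sum_{j,k\in\Z}c_{j,k}2^{-jn}\psi(2^j\cdot-k)\Big\Vert_{\Besov^{n+1/a}_{a,b}}\lesssim\Vert c\Vert_{a,b}.
\end{equation}
No vanishing moments are needed, because $n+\frac1a>\max(0,\frac1a-1)$.

\subsection{Divided differences}
For distinct points we have
\begin{equation}\label{Eqn=DivDiff}
f^{[n]}(t_0,\dots,t_n)=\sum_{k=0}^n f(t_k)\prod_{l\ne k}(t_k-t_l)^{-1}.
\end{equation}
For $f\in C^n(\R)$ this function extends continuously to $\R^{n+1}$. By Hermite's formula, $n!\,f^{[n]}(t_0,\dots,t_n)$ is the mean of $f^{(n)}(\sum_l\lambda_lt_l)$ over the simplex $\lambda_l\ge0$, $\sum_l\lambda_l=1$. At a point that is repeated $m$ times, only the derivatives of $f$ of order less than $m$ enter.

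\subsection{Schatten classes and Schur multipliers}
Let $S_q$ be the Schatten class on $L^2(\R)$, where $S_\infty$ stands for all bounded operators. The singular values of $x$ are $\mu_1(x)\ge\mu_2(x)\ge\cdots$. We use H\"older's inequality for all positive exponents, and the inequality $\Vert x+y\Vert_q^q\le\Vert x\Vert_q^q+\Vert y\Vert_q^q$ for $q\le1$.

For $\psi\in L^\infty(\R^{n+1})$ and $x_i\in S_2$, the operator $T_\psi(x_1,\dots,x_n)$ has kernel
\[
\int_{\R^{n-1}}\psi(t_0,\dots,t_n)x_1(t_0,t_1)\cdots x_n(t_{n-1},t_n)\,dt_1\cdots dt_{n-1}.
\]
The quantity $\Vert\psi\Vert_\mm$ is the supremum of $\Vert T_\psi(x_1,\dots,x_n)\Vert_p$ over $x_i\in S_2$ with $\Vert x_i\Vert_{p_i}\le1$. Its $p$-th power is subadditive. It is unchanged when all variables are dilated by the same factor. If $H$ denotes multiplication by $t$ on $L^2(\R)$, the symbol $\prod_lg_l(t_l)$ gives the operator $g_0(H)x_1g_1(H)\cdots x_ng_n(H)$.

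\begin{lemma}\label{Lem=Basic}
\begin{enumerate}[\rm(a)]
\item If $\psi_m\to\psi$ pointwise and $\sup_m\Vert\psi_m\Vert_\infty<\infty$, then $\Vert\psi\Vert_\mm\le\liminf_m\Vert\psi_m\Vert_\mm$.
\item Let $\psi$ be bounded and continuous, let $\Omega$ be a finite set and let $\tau:\Omega\to\R$ be any map. For matrices $x_1,\dots,x_n$ indexed by $\Omega$, the matrix
\[
T(\omega_0,\omega_n)=\sum_{\omega_1,\dots,\omega_{n-1}}\psi(\tau(\omega_0),\dots,\tau(\omega_n))\,x_1(\omega_0,\omega_1)\cdots x_n(\omega_{n-1},\omega_n)
\]
satisfies $\Vert T\Vert_p\le\Vert\psi\Vert_\mm\prod_i\Vert x_i\Vert_{p_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By dominated convergence $T_{\psi_m}(x_1,\dots,x_n)\to T_\psi(x_1,\dots,x_n)$ in $S_2$. So the singular values converge, and Fatou's lemma applies.

(b) Choose disjoint intervals $J_\omega$ of length $\varepsilon$ that shrink to $\tau(\omega)$ as $\varepsilon\to0$. Let $V:\ell^2(\Omega)\to L^2(\R)$ be the isometry $e_\omega\mapsto\varepsilon^{-1/2}1_{J_\omega}$. The matrix $V^*T_\psi(Vx_1V^*,\dots,Vx_nV^*)V$ is given by the displayed formula, with $\psi$ replaced by its mean over $J_{\omega_0}\times\dots\times J_{\omega_n}$. Now let $\varepsilon\to0$.
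\end{proof}

\subsection{The Junge--Xu theorem}
For $\lambda>0$ put
\[
M_\lambda(h)=\frac1\pi\int_\R e^{\ii\lambda\tau H}he^{-\ii\lambda\tau H}\frac{d\tau}{1+\tau^2}.
\]
This is a contraction on $S_q$ for $1\le q\le\infty$.

\begin{theorem}[\cite{JX}]\label{Thm=JX}
Let $1<q<\infty$. For every positive $h\in S_q$ there is a positive $D\in S_q$ with $\Vert D\Vert_q\lesssim\Vert h\Vert_q$ and $M_\lambda(h)\le D$ for all $\lambda>0$.
\end{theorem}

Indeed, the semigroup version of \cite[Theorem 0.1 i)]{JX} (see Section 4 there) gives such a majorant for the averages $\frac1t\int_0^te^{\pm\ii\tau H}he^{\mp\ii\tau H}d\tau$, $t>0$. The Poisson kernel is an average of the kernels $\frac1{2t}1_{[-t,t]}$, so the theorem follows.

\section{Wavelet estimates}\label{Sect=Wavelet}

For $g\in C^2(\R)$, $\theta>0$ and $I=(j,k)\in\Z^2$ we write
\[
\Vert g\Vert_{(\theta)}=\max_{m=0,1,2}\sup_t\,\langle t\rangle^{\theta+m}|g^{(m)}(t)|,\qquad g_I=g(2^jH-k).
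\]
For a family of operators $U=(U_I)_{I\in\Z^2}$ and $\eta\ge0$ we put
\[
[U]_\eta=\sup_j\big\Vert\big(\Vert U_{j,k}\Vert_{1/\eta}\big)_k\big\Vert_{\ell^{1/\eta}}.
\]
In particular $[U]_0=\sup_I\Vert U_I\Vert_\infty$.

\subsection{A factorisation valid at all scales}
We first compare a lattice of bump functions with the averages $M_\lambda$.

\begin{lemma}\label{Lem=Lattice}
Let $\psi$ be supported in $[-2,2]$ with $\Vert\psi\Vert_{C^2}\le1$. Let $\lambda>0$ and $u\in\R$, and put $\psi_k=\psi(\lambda H-u-k)$. Then for every bounded operator $y$,
\[
\sum_{k\in\Z}\psi_kyy^*\psi_k^*\le C\,M_\lambda(yy^*),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Write $\overline{\psi(t)}=\int m(\tau)e^{-\ii\tau t}d\tau$, so that $|m(\tau)|\lesssim(1+\tau^2)^{-1}$. Fix $\xi\in L^2(\R)$ and let $F(\tau)=e^{\ii\tau u}y^*e^{-\ii\lambda\tau H}\xi$. Then $y^*\psi_k^*\xi=\int m(\tau)F(\tau)e^{\ii k\tau}d\tau$. By Parseval's identity and the Cauchy--Schwarz inequality,
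\[
\sum_k\Vert y^*\psi_k^*\xi\Vert^2=2\pi\int_0^{2\pi}\Big\Vert\sum_{l\in\Z}(mF)(\tau+2\pi l)\Big\Vert^2d\tau\lesssim\int_\R\frac{\Vert F(\tau)\Vert^2}{1+\tau^2}d\tau .
\]
The last integral equals $\pi\langle M_\lambda(yy^*)\xi,\xi\rangle$.
\end{proof}

The point of the next lemma is that $A$ does not depend on $I$.

\begin{lemma}\label{Lem=Factor}
Let $0\le\kappa\le\eta\le\frac12$, and assume that $\eta<\frac12$ if $\kappa>0$. Let $\theta>\eta-\kappa$, $\Vert g\Vert_{(\theta)}\le1$ and $\Vert y\Vert_{1/\eta}\le1$. Let $X$ be either the family $(g_Iy)_I$ or the family $(yg_I)_I$. Then
\[
X_I=AU_I\quad(I\in\Z^2),\qquad\text{where}\quad\Vert A\Vert_{1/\kappa}\lesssim1,\quad[U]_{\eta-\kappa}\lesssim1 .
\]
If $\kappa=0$ one can take $A=1$.
\end{lemma}

\begin{proof}
We start with $X_I=g_Iy$. Put $q=1/(\eta-\kappa)\in[2,\infty]$. For any operators $V_k$ we have
\begin{equation}\label{Eqn=Row}
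\big\Vert(\Vert V_k\Vert_q)_k\big\Vert_{\ell^q}\le\Big\Vert\sum_kV_kV_k^*\Big\Vert_{q/2}^{1/2}.
\end{equation}
To see this, let $R$ be the row $(V_k)_k$. The operators $V_k^*V_k$ are the diagonal blocks of $R^*R$, and passing to the block diagonal is contractive on $S_{q/2}$.

We claim that there is an operator $A$ with $\Vert A\Vert_{1/\kappa}\lesssim1$ such that, for all $\psi,\lambda,u$ as in Lemma \ref{Lem=Lattice},
\begin{equation}\label{Eqn=Bump}
\psi_ky=AV_k\quad\text{with}\quad\big\Vert(\Vert V_k\Vert_q)_k\big\Vert_{\ell^q}\lesssim1 .
\end{equation}
If $\kappa=0$, take $A=1$. Then \eqref{Eqn=Bump} follows from \eqref{Eqn=Row}, Lemma \ref{Lem=Lattice} and the contractivity of $M_\lambda$ on $S_{q/2}$.

If $\kappa>0$, then $1<\frac1{2\eta}<\infty$. Theorem \ref{Thm=JX} gives $D\ge0$ with $\Vert D\Vert_{1/(2\eta)}\lesssim1$ and $M_\lambda(yy^*)\le D$ for all $\lambda$. By Lemma \ref{Lem=Lattice} and Douglas' factorisation lemma, applied to the row $(\psi_ky)_k$, we have $\psi_ky=D^{1/2}W_k$ with $\Vert\sum_kW_kW_k^*\Vert_\infty\lesssim1$. Take
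\[
A=D^{\kappa/(2\eta)},\qquad V_k=D^{(\eta-\kappa)/(2\eta)}W_k .
\]
Then $\sum_kV_kV_k^*\lesssim D^{(\eta-\kappa)/\eta}$, whose norm in $S_{q/2}$ is $\lesssim1$. So \eqref{Eqn=Row} proves the claim.

Next we cut $g$ into dyadic pieces. Let $\chi_0=\chi$ and $\chi_\nu(t)=\chi(t)-\chi(2t)$ for $\nu\ge1$. The functions $\psi^\nu(t)=2^{\nu\theta}g(2^\nu t)\chi_\nu(t)$ are supported in $[-2,2]$ and are uniformly bounded in $C^2$. Moreover,
\[
g_{j,k}=\sum_{\nu\ge0}2^{-\nu\theta}\psi^\nu(2^{j-\nu}H-2^{-\nu}k).
\]
For fixed $j$ and $\nu$, apply \eqref{Eqn=Bump} to each of the $2^\nu$ residue classes of $k$ modulo $2^\nu$. This gives $\psi^\nu(2^{j-\nu}H-2^{-\nu}k)y=AV^\nu_{j,k}$ with $[V^\nu]_{\eta-\kappa}\lesssim2^{\nu(\eta-\kappa)}$. Since $\theta>\eta-\kappa$, the family $U=\sum_\nu2^{-\nu\theta}V^\nu$ has the required properties.

Finally let $X_I=yg_I$. By polar decomposition $y=Ay'$ with $\Vert A\Vert_{1/\kappa}\le1$ and $\Vert y'\Vert_{1/(\eta-\kappa)}\le1$. Put $U_I=y'g_I$ and apply the case already proved, with $\kappa=0$, to the adjoints $U_I^*$.
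\end{proof}

\subsection{Elementary tensors}
We come to the main estimate. It depends on three auxiliary parameters
\[
0<\eta\le\tfrac12,\qquad \kappa_-,\kappa_+\in[0,\eta).
\]
We set $\eta_i=\min(\eta,\frac1{2p_i})$ and define $a_0,b_0$ by
\[
\frac1{a_0}=\sum_{i=1}^n\Big(\frac1{p_i}-2\eta_i\Big),\qquad\frac1{b_0}=\frac1p-\kappa_--\kappa_+ .
\]
We call $(\eta,\kappa_-,\kappa_+)$ \emph{allowed} if $\frac1{b_0}\ge1$ and one of the following holds:
\begin{itemize}
\item $\eta<\frac12$;
\item $\Lambda=\emptyset$;
\item $\Lambda\neq\emptyset$ contains no two consecutive integers, and $\kappa_\pm\le\sigma_\pm$.
\end{itemize}
In all three cases $\eta_i+\eta_{i+1}<1$ for $1\le i<n$.

\begin{proposition}\label{Prop=Tensor}
Let $(\eta,\kappa_-,\kappa_+)$ be allowed. For all finitely supported $c$, all functions $g_0,\dots,g_n$ and all $x_i\in S_{p_i}$,
\[
\Big\Vert\sum_Ic_I\,g_{0,I}x_1g_{1,I}\cdots x_ng_{n,I}\Big\Vert_p\lesssim\Vert c\Vert_{a_0,b_0}\prod_{l=0}^n\Vert g_l\Vert_{(1)}\prod_{i=1}^n\Vert x_i\Vert_{p_i}.
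\]
\end{proposition}

\begin{proof}
We may assume that $\Vert g_l\Vert_{(1)}=\Vert x_i\Vert_{p_i}=1$.

\emph{Step 1: splitting into blocks.} By polar decomposition $x_i=y_iw_iz_i$, where $y_i,z_i$ have norm $1$ in $S_{1/\eta_i}$ and $w_i$ has norm $1$ in $S_{1/(1/p_i-2\eta_i)}$. We take $w_i=1$ whenever $2\eta_i=1/p_i$. This is the case if $\eta_i<\eta$.

For $1\le l<n$ choose $\theta_l$ with $\eta_l<\theta_l<1-\eta_{l+1}$. Write $g_l=g_l^-g_l^+$ with $g_l^-=\langle\cdot\rangle^{-\theta_l}$. Then $\Vert g_l^-\Vert_{(\theta_l)}\lesssim1$ and $\Vert g_l^+\Vert_{(1-\theta_l)}\lesssim1$. Put $g_0^+=g_0$ and $g_n^-=g_n$, and define
\[
X_I^{2i-1}=g^+_{i-1,I}\,y_i,\qquad X_I^{2i}=z_i\,g^-_{i,I},\qquad e_{2i-1}=e_{2i}=\eta_i .
\]
Then
\begin{equation}\label{Eqn=Word}
g_{0,I}x_1g_{1,I}\cdots x_ng_{n,I}=(X_I^1w_1X_I^2)\cdots(X_I^{2n-1}w_nX_I^{2n}).
\end{equation}
The function occurring in the block $X^l$ has order of decay greater than $e_l$. So Lemma \ref{Lem=Factor} with $\kappa=0$ gives $[X^l]_{e_l}\lesssim1$ for every $l$.

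\emph{Step 2: choosing two cuts.} Let $u$ be the least index with $e_1+\dots+e_u>\kappa_-$. Let $v$ be the greatest index with $e_v+\dots+e_{2n}>\kappa_+$. We check that these exist and that $u<v$. If $\eta_i=\eta$ for some $i$, then $u\le2i-1$ and $v\ge2i$. Otherwise $\sum_le_l=\frac1p\ge\kappa_-+\kappa_++1$. Then $u$ and $v$ exist, and $v\le u$ would give $\sum_le_l\le\kappa_-+\frac12+\kappa_+$, which is impossible.

For $l<u$ we have $e_l\le\kappa_-<\eta$. Hence every $w_i$ to the left of $X^u$ in \eqref{Eqn=Word} equals $1$. The same holds to the right of $X^v$.

\emph{Step 3: extracting the outer factors.} For $l\le u$ put $\kappa_l=\kappa_--(e_1+\dots+e_{l-1})$, so that $0\le\kappa_u<e_u$. Suppose that $e_u=\frac12$. Then $\eta=\frac12$ and $u=2\min\Lambda-1$, so $\kappa_u=\kappa_--\sigma_-\le0$, that is $\kappa_u=0$. Thus Lemma \ref{Lem=Factor} applies in all cases and gives
\[
X_I^u=A_uU_I^u,\qquad\Vert A_u\Vert_{1/\kappa_u}\lesssim1,\qquad[U^u]_{e_u-\kappa_u}\lesssim1 .
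\]
We now move $A_u$ to the left, one block at a time. Let $l<u$ and suppose that $A_{l+1}$ has been found, with $\Vert A_{l+1}\Vert_{1/\kappa_{l+1}}\lesssim1$. Note that $\kappa_l=\kappa_{l+1}+e_l<\frac12$.
\begin{itemize}
\item If $X_I^l=g_Iy$, apply Lemma \ref{Lem=Factor} to $g_I(yA_{l+1})$, with both exponents equal to $\kappa_l$.
\item If $X_I^l=zg_I$, apply it to $g_IA_{l+1}$, with both exponents equal to $\kappa_{l+1}$, and multiply on the left by $z$.
\end{itemize}
In either case $X_I^lA_{l+1}=A_lU_I^l$ with $\Vert A_l\Vert_{1/\kappa_l}\lesssim1$ and $[U^l]_0\lesssim1$. With $A=A_1$ and $U_I=U_I^1\cdots U_I^u$ we arrive at
\[
X_I^1\cdots X_I^u=AU_I,\qquad\Vert A\Vert_{1/\kappa_-}\lesssim1,\qquad[U]_{e_1+\dots+e_u-\kappa_-}\lesssim1 .
\]
The same argument for the adjoints gives
\[
X_I^v\cdots X_I^{2n}=U'_IB,\qquad\Vert B\Vert_{1/\kappa_+}\lesssim1,\qquad[U']_{e_v+\dots+e_{2n}-\kappa_+}\lesssim1 .
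\]

\emph{Step 4: summation.} The product \eqref{Eqn=Word} now equals $AW_IB$. Here $W_I$ is a product of $U_I$, $U_I'$, the blocks $X_I^l$ with $u<l<v$, and the $w_i$. We have
\[
\sum_le_l-\kappa_--\kappa_+=\frac1{b_0}-\frac1{a_0}=:\frac1t ,
\]
while the reciprocal exponents of the $w_i$ add up to $1/a_0$. H\"older's inequality, first for operators and then for sequences, gives
\[
\sup_j\big\Vert(\Vert W_{j,k}\Vert_{b_0})_k\big\Vert_{\ell^t}\lesssim1 .
\]
Since $b_0\le1$, it follows that
\[
\Big\Vert\sum_Ic_IW_I\Big\Vert_{b_0}^{b_0}\le\sum_j\sum_k|c_{j,k}|^{b_0}\Vert W_{j,k}\Vert_{b_0}^{b_0}\lesssim\Vert c\Vert_{a_0,b_0}^{b_0}.
\]
As $\frac1p=\kappa_-+\frac1{b_0}+\kappa_+$, multiplying by $A$ and $B$ finishes the proof.
\end{proof}

\subsection{Divided differences of wavelets}
The next proof refines the passage to the circle in \cite[Section 3]{CH} by keeping track of the decay in each variable.

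\begin{theorem}\label{Thm=Wavelet}
Let $(\eta,\kappa_-,\kappa_+)$ be allowed. Let $\phi\in C_c^\beta(\R)$, where $\beta$ is an integer with $\beta>(n+1)(2+\frac1p)$. Then for all finitely supported $c$,
\[
\Big\Vert\sum_{j,k}c_{j,k}\,\phi^{[n]}(2^jt_0-k,\dots,2^jt_n-k)\Big\Vert_\mm\lesssim\Vert c\Vert_{a_0,b_0}.
\]
\end{theorem}

\begin{proof}
Let $\omega(t)=\frac{t-\ii}{t+\ii}$. Define $\varphi\in C^\beta(\mathbb T)$ by $\varphi(\omega(t))=(t+\ii)^{1-n}\phi(t)$ and $\varphi(1)=0$. Inserting
\[
\omega(t)-\omega(t')=\frac{2\ii(t-t')}{(t+\ii)(t'+\ii)}
\]
into \eqref{Eqn=DivDiff} gives, for distinct points,
\[
\phi^{[n]}(t_0,\dots,t_n)=(2\ii)^n\,\varphi^{[n]}(\omega(t_0),\dots,\omega(t_n))\prod_{l=0}^n(t_l+\ii)^{-1}.
\]
For $m\in\Z$, the $n$-th divided difference of $z^m$ is, up to sign, a sum of monomials $z_0^{\alpha_0}\cdots z_n^{\alpha_n}$. The sum runs over those $\alpha$ with $\sum_l\alpha_l=m-n$ whose entries are all nonnegative (if $m\ge0$) or all negative (if $m<0$). Also $|\widehat\varphi(m)|\lesssim(1+|m|)^{-\beta}$. Therefore, with $h_m(t)=\omega(t)^m/(t+\ii)$,
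\[
\phi^{[n]}(t_0,\dots,t_n)=\sum_{\alpha\in\Z^{n+1}}\gamma_\alpha\prod_{l=0}^nh_{\alpha_l}(t_l),\qquad|\gamma_\alpha|\lesssim(1+|\alpha|)^{-\beta}.
\]
The series converges uniformly, so the identity holds everywhere by continuity. Differentiation shows that $\Vert h_m\Vert_{(1)}\lesssim(1+|m|)^2$. By Proposition \ref{Prop=Tensor} and Lemma \ref{Lem=Basic}(a), the $p$-th power of the norm to be estimated is at most a constant times
\[
\Vert c\Vert_{a_0,b_0}^p\sum_{\alpha\in\Z^{n+1}}(1+|\alpha|)^{(2(n+1)-\beta)p}.
\]
This sum converges by the choice of $\beta$.
\end{proof}

\section{Wavelet decomposition and sufficient conditions}\label{Sect=Suff}

Let $b\le1$, and let $f\in C^n(\R)\cap\Besov^{n+1/a}_{a,b}$ have a bounded $n$-th derivative. Fix a real compactly supported orthonormal wavelet $\phi\in C^\beta$ \cite{Daubechies}, with $\beta>n+\frac1a$ and $\beta>(n+1)(2+\frac1p)$. Put
\[
c_{j,k}=2^{j(n+1)}\int_\R f(t)\phi(2^jt-k)\,dt .
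\]
We use two known facts. The wavelet characterisation of Besov spaces \cite[Lemma 4.1.2 and Theorem 4.1.3]{MS} gives
\begin{equation}\label{Eqn=Coeff}
\Vert c\Vert_{\infty,1}\le\Vert c\Vert_{a,b}\lesssim\Vert f\Vert_{\Besov^{n+1/a}_{a,b}}.
\end{equation}
Next, $f\in\Besov^n_{\infty,1}$, so \cite[Lemma 4.4]{CH}, applied with exponent $1$, gives a constant $\gamma$ such that
\begin{equation}\label{Eqn=Expansion}
f^{(n)}(t)=\gamma+\sum_{j,k}c_{j,k}\phi^{(n)}(2^jt-k),\qquad|\gamma|\lesssim\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^{n+1/a}_{a,b}}.
\end{equation}

\begin{proposition}\label{Prop=Suff}
If $(\eta,\kappa_-,\kappa_+)$ is allowed, $a\le a_0$ and $b\le b_0$, then $(n+\frac1a,a,b)$ is admissible.
\end{proposition}

\begin{proof}
By \eqref{Eqn=Coeff}, the series in \eqref{Eqn=Expansion} converges absolutely and its finite partial sums are uniformly bounded. Hermite's formula gives
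\[
f^{[n]}(t_0,\dots,t_n)=\frac\gamma{n!}+\sum_{j,k}c_{j,k}\phi^{[n]}(2^jt_0-k,\dots,2^jt_n-k),
\]
with bounded pointwise convergence. The symbol $1$ has norm at most $1$ by H\"older's inequality. So Theorem \ref{Thm=Wavelet} and Lemma \ref{Lem=Basic}(a) yield $\Vert f^{[n]}\Vert_\mm\lesssim|\gamma|+\Vert c\Vert_{a_0,b_0}$. Finally $\Vert c\Vert_{a_0,b_0}\le\Vert c\Vert_{a,b}$, and \eqref{Eqn=Coeff} and \eqref{Eqn=Expansion} apply.
\end{proof}

\begin{proof}[Proof of the positive statements in Theorem \ref{Thm=Main}]
In (i) and (ii) we may assume that $b\ge p$, because $p\le1$ and $p<p^\sharp$. Take $\kappa_\pm=\frac12(\frac1p-\frac1b)$. Then $b_0=b\le1$, and $\kappa_\pm<\frac12$ because $b<p^\sharp$.

In case (i), note that $1/a_0\to1/r$ as $\eta\uparrow\frac12$. Since $1/a>1/r$, we can choose $\eta\in(\kappa_\pm,\frac12)$ with $a\le a_0$. In case (ii), take $\eta=\frac12$, so that $a_0=\infty$.

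In case (iv), take $\eta=\frac12$ and the given $\kappa_\pm$. Then $a_0=r$, $b\le b_0$ and $1/b_0\ge1/p_\Lambda\ge1$. The choice $\kappa_\pm=0$ covers $b\le p$.

In each case the parameters are allowed, and Proposition \ref{Prop=Suff} applies.
\end{proof}

\section{Necessary conditions}\label{Sect=Nec}

Throughout this section $(s,a,b)$ is admissible.

\subsection{Nested partitions}
Let $\Omega=\{1,\dots,N\}$, and let $\mathcal P_1,\dots,\mathcal P_L$ be partitions of $\Omega$, each refining the previous one. Write $Q_j(\omega)$ for the element of $\mathcal P_j$ that contains $\omega$, and $P_Q$ for the projection of $\ell^2(\Omega)$ onto $\ell^2(Q)$. For real numbers $c_{j,Q}$, $Q\in\mathcal P_j$, put
\[
c^*=\max_{\omega,l}\Big|\sum_{j\le l}c_{j,Q_j(\omega)}\Big| .
\]

\begin{lemma}\label{Lem=Tree}
For all matrices $x_1,\dots,x_n$, the matrix
\[
T=\sum_{j=1}^L\sum_{Q\in\mathcal P_j}c_{j,Q}\,P_Qx_1P_Qx_2\cdots P_Qx_nP_Q
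\]
satisfies $\Vert T\Vert_p\lesssim(c^*+\Vert c\Vert_{a,b})\prod_i\Vert x_i\Vert_{p_i}$. The constant does not depend on $N$, $L$ or the partitions. If $s\ne n+\frac1a$, the term $\Vert c\Vert_{a,b}$ may be omitted.
\end{lemma}

\begin{proof}
Suppose first that $s\ne n+\frac1a$. Replacing $f$ by $2^{-mn}f(2^m\cdot)$ changes only the Besov term in \eqref{Eqn=Main}, which is multiplied by $2^{m(s-n-1/a)}$. Hence $\Vert f^{[n]}\Vert_\mm\lesssim\Vert f^{(n)}\Vert_\infty$ whenever $\widehat f\in C_c^\infty(\R\setminus\{0\})$. For $f\in C_c^\infty(\R)$, the $n$-th derivatives of $\sum_{|j|\le m}\Delta_jf$ converge uniformly to $f^{(n)}$. By Lemma \ref{Lem=Basic}(a) the same estimate therefore holds on $C_c^\infty(\R)$.

We now construct a test function, for any value of $s$. Let $\varepsilon$ be a small power of $2$. Define points recursively by
\[
t_{1,Q}=5\varepsilon\min Q,\qquad t_{j,Q}=t_{j-1,Q'}+5\varepsilon^j\min Q\quad(Q\subseteq Q'\in\mathcal P_{j-1}).
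\]
Then $t_{j,Q}\in\varepsilon^j\Z$. Put $\tau(\omega)=t_{L,Q_L(\omega)}$ and
\[
f=\sum_{j=1}^Lf_j,\qquad f_j(t)=\sum_{Q\in\mathcal P_j}c_{j,Q}\,(t-t_{j,Q})^n\chi\big(\varepsilon^{-j}(t-t_{j,Q})\big).
\]
For small $\varepsilon$, the cut-off functions of a given level have disjoint supports. Each of these supports lies in the region where the cut-offs of all its ancestors equal $1$. So at any point $f^{(n)}$ is $n!$ times a partial sum along a branch, plus a bounded multiple of one coefficient. This gives $\Vert f^{(n)}\Vert_\infty\lesssim c^*$. By \eqref{Eqn=Atoms} with $\psi(t)=t^n\chi(t)$, we also have $\Vert f\Vert_{\Besov^{n+1/a}_{a,b}}\lesssim\Vert c\Vert_{a,b}$.

The function $f_j$ vanishes to order $n$ at each point $t_{j,Q}$. Hence $f_j^{[n]}(t_{j,Q_0},\dots,t_{j,Q_n})$ equals $c_{j,Q}$ if $Q_0=\dots=Q_n=Q$, and equals $0$ otherwise. By Hermite's formula, $f_j^{[n]}$ has Lipschitz constant $\lesssim c^*\varepsilon^{-j}$. Moreover $|\tau(\omega)-t_{j,Q_j(\omega)}|\lesssim N\varepsilon^{j+1}$. Therefore, as $\varepsilon\to0$,
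\[
f^{[n]}(\tau(\omega_0),\dots,\tau(\omega_n))\longrightarrow\sum_j\sum_{Q\in\mathcal P_j}c_{j,Q}\prod_{l=0}^n1_Q(\omega_l).
\]
The lemma now follows from Lemma \ref{Lem=Basic}(b).
\end{proof}

\subsection{A chain}
Let $E_K$ be the $K\times K$ matrix with ones on and above the diagonal and zeros below it. Its singular values are $(2\sin\frac{(2k-1)\pi}{4K+2})^{-1}$, $1\le k\le K$. They are all at least $\frac12$, and their sum is $\gtrsim K\log K$. The use of this matrix in the first half of the next proof is classical, compare \cite{Davies}.

\begin{proposition}\label{Prop=Chain}
We have $s=n+\frac1a$, $b\le1$ and $b<p^\sharp$.
\end{proposition}

\begin{proof}
For $1\le j\le N$ let $\mathcal P_j$ consist of $R_j=\{j,\dots,N\}$ and the singletons outside $R_j$. Give $R_j$ the coefficient $c_j$, and give the other sets the coefficient $0$. Put $C_l=\sum_{j\le l}c_j$.

Let $\xi,\zeta$ be real unit vectors. If $n=1$, take $x_1=\xi\zeta^*$. If $n\ge2$, take $x_1=\xi e_N^*$, $x_n=e_N\zeta^*$ and $x_i=e_Ne_N^*$ for the other $i$. Then $T=\sum_jc_jP_{R_j}\xi\zeta^*P_{R_j}$, and Lemma \ref{Lem=Tree} reads
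\begin{equation}\label{Eqn=Chain}
\big\Vert\big(\xi_k\,C_{\min(k,l)}\,\zeta_l\big)_{k,l}\big\Vert_p\lesssim\max_l|C_l|+\Vert c\Vert_{\ell^b}.
\end{equation}
The last term is absent if $s\ne n+\frac1a$.

Let $N=2KM$, and let $c_j$ be alternately $1/M$ and $-1/M$ on consecutive blocks of length $M$. Take $\xi$ and $\zeta$ to be the normalised indicators of the odd and of the even multiples of $M$, respectively. Up to zero rows and columns $T=E_K/K$. So $\Vert T\Vert_p\ge\Vert T\Vert_1\gtrsim\log K$, while $\max_l|C_l|=1$. This rules out $s\ne n+\frac1a$. It also rules out $b>1$, since then $\Vert c\Vert_{\ell^b}=(2KM)^{1/b}/M\to0$ as $M\to\infty$.

Now suppose that $p^\sharp\le b\le1$. Let $N=2^m$ and let $\xi=\zeta$ be constant. Take $c=\sum_{\nu=0}^mc^\nu$, where $c^\nu_j=2^{-\nu/p^\sharp}$ if $j\equiv1$ modulo $2^{m-\nu}$, and $c_j^\nu=0$ otherwise. Since $p^\sharp\le1$, the right hand side of \eqref{Eqn=Chain} is at most $2\Vert c\Vert_{\ell^{p^\sharp}}\le2(m+1)^{1/p-1}$.

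On the other hand, $T$ is the sum of the positive matrices $T^\nu$ associated with the $c^\nu$. In the orthonormal system of normalised indicators of the $2^\nu$ consecutive blocks of length $2^{m-\nu}$, we have
\[
T^\nu=2^{-\nu/p^\sharp-\nu}E_{2^\nu}^*E_{2^\nu}=2^{-\nu/p}E_{2^\nu}^*E_{2^\nu}.
\]
Thus $\mu_{2^\nu}(T)\ge\frac142^{-\nu/p}$ for all $\nu\le m$, and so $\Vert T\Vert_p\gtrsim m^{1/p}$. This contradicts \eqref{Eqn=Chain} for large $m$.
\end{proof}

\subsection{A binary tree}
In the rest of this section $\sigma=\sum_{i\notin\Lambda}1/p_i$, so that
\begin{equation}\label{Eqn=Count}
\frac1p=\frac1r+|\Lambda|+\sigma=\frac1{p_\Lambda}+\sigma\qquad(\Lambda\ne\emptyset).
\end{equation}
The next example may be viewed as a multilinear counterpart of Peller's necessary condition in \cite{Peller87}.

\begin{proposition}\label{Prop=Binary}
We have $a\le r$. If $a=r$ and $\Lambda\ne\emptyset$, then $b\le p_\Lambda$.
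\end{proposition}

\begin{proof}
If $\Lambda=\emptyset$, then $r=\infty$ and there is nothing to prove. So let $\Lambda\ne\emptyset$. Let $N=2^L$, let $\mathcal P_j$ be the partition into $2^j$ consecutive blocks of equal length, and let $c_{j,Q}=2^{-j/r}$. Write $e_Q$ for the normalised indicator of $Q$, and put $\Pi_j=\sum_{Q\in\mathcal P_j}e_Qe_Q^*$. The projections $\Pi_j$ increase and have rank $2^j$. Take
\[
x_i=e_\Omega e_\Omega^*\quad(i\in\Lambda),\qquad x_i=\sum_{l=1}^L2^{-l/p_i}\Pi_l\quad(i\notin\Lambda).
\]
For $i\notin\Lambda$ we have $\mu_k(x_i)\lesssim k^{-1/p_i}$. Hence $\prod_i\Vert x_i\Vert_{p_i}\lesssim L^\sigma$.

Let $Q\in\mathcal P_j$. For $i\in\Lambda$ we have $P_Qx_iP_Q=2^{-j}e_Qe_Q^*$. For $i\notin\Lambda$, the identity $P_Q\Pi_le_Q=\min(1,2^{l-j})e_Q$ shows that $e_Q$ is an eigenvector of the self-adjoint matrix $P_Qx_iP_Q$. The eigenvalue is at least $2^{-j/p_i}$ and depends only on $i$ and $j$. By \eqref{Eqn=Count} it follows that $T=\sum_j\lambda_j\Pi_j$ with $\lambda_j\ge2^{-j/p}$. So $\mu_{2^j}(T)\ge2^{-j/p}$ and $\Vert T\Vert_p\gtrsim L^{1/p}$. Lemma \ref{Lem=Tree} now gives
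\[
L^{1/p_\Lambda}\lesssim\sum_{j=1}^L2^{-j/r}+\big\Vert(2^{j(1/a-1/r)})_{j=1}^L\big\Vert_{\ell^b}.
\]
If $a>r$, the right hand side is bounded in $L$, which is impossible. If $a=r$, it is at most $L+L^{1/b}\le2L^{1/b}$, since $b\le1$. Hence $b\le p_\Lambda$.
\end{proof}

\subsection{Consecutive small exponents}
The last example uses a single scale. We space the bumps far apart to make the diagonal dominant, as in the treatment of periodic functions in \cite{MS}.

\begin{proposition}\label{Prop=Adjacent}
If $\Lambda$ contains two consecutive integers, then $a\ne r$.
\end{proposition}

\begin{proof}
Suppose that $a=r$ and that $Z=\{l:l\in\Lambda,\ l+1\in\Lambda\}$ is nonempty. Let $M\ge2$ be a large integer, to be fixed independently of $N\ge3$. Put
\[
f(t)=\sum_{k=1}^Nk^{-1/r}\chi(4(t-Mk)).
\]
By \eqref{Eqn=Atoms}, the right hand side of \eqref{Eqn=Main} is $\lesssim(\log N)^{1/r}$.

Let $\Omega$ be the disjoint union of sets $\Omega_0,\dots,\Omega_n$. Here $\Omega_l$ is a single point for $l\in Z$, and a copy of $\{1,\dots,N\}$ otherwise. Define $\tau(k)=Mk$ on $\Omega_0$, $\tau=0$ on $\Omega_l$ for $l\in Z$, and $\tau(k)=Mk+1$ on the other $\Omega_l$. Then $f$ vanishes near $\tau(\Omega_l)$ for $l\ge1$. So for $k\in\Omega_0$ and $t_l\in\tau(\Omega_l)$,
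\[
f^{[n]}(Mk,t_1,\dots,t_n)=k^{-1/r}\prod_{l=1}^n(Mk-t_l)^{-1}.
\]
Let $\xi_l\in\ell^2(\Omega_l)$ be $1$ for $l\in Z$, and $(k^{-1/2})_k$ otherwise. Define $x_i:\ell^2(\Omega_i)\to\ell^2(\Omega_{i-1})$ by
\[
x_i=\xi_{i-1}\xi_i^*\quad(i\in\Lambda),\qquad x_i=\operatorname{diag}(k^{-1/p_i})\quad(i\notin\Lambda).
\]
Then $\prod_i\Vert x_i\Vert_{p_i}\lesssim(\log N)^{\sigma+|\Lambda|-|Z|}$. By \eqref{Eqn=Count}, the matrix $T$ of Lemma \ref{Lem=Basic}(b) satisfies
\begin{equation}\label{Eqn=Upper}
\Vert T\Vert_p\lesssim(\log N)^{1/p-|Z|}.
\end{equation}

Since the $x_i$ with $i\in\Lambda$ have rank one and the others are diagonal, the entry $T(k,h)$ is a product of the following factors.
\begin{itemize}
\item The value of $f$ and the variables $t_l$ with $l<\min\Lambda$ contribute $\pm k^{-1/r-\sigma_--1/2}$.
\item Let $i<i'$ be neighbouring elements of $\Lambda$. Put $d=i'-i-1$ and $\rho=\sum_{i<l<i'}1/p_l$. If $d=0$, the variable $t_i$ contributes $(Mk)^{-1}$. If $d\ge1$, the variables $t_i,\dots,t_{i'-1}$ contribute
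\[
\sum_{m=1}^Nm^{-1-\rho}(M(k-m)-1)^{-d-1}.
\]
The term $m=k$ has modulus $k^{-1-\rho}$. Since $0<\rho<d$, splitting at $m=k/2$ shows that the other terms add up to $O(M^{-2}k^{-1-\rho})$. For large $M$ the sum therefore has modulus at least $\frac12k^{-1-\rho}$.
\item The variables $t_l$ with $l\ge\max\Lambda$ contribute $G(k,h)h^{-1/2-\sigma_+}$, where
\[
G(k,h)=(M(k-h)-1)^{-(n-\max\Lambda+1)}.
\]
\end{itemize}
The diagonal of $G$ is constant and equal to $\pm1$. Its off-diagonal part has operator norm $O(1/M)$. This is clear from absolute summability if $\max\Lambda<n$. If $\max\Lambda=n$ it follows from Hilbert's inequality, because the off-diagonal entries are $\frac1{M(k-h)}+O(M^{-2}(k-h)^{-2})$. We fix $M$ so large that this norm is at most $\frac12$ and the preceding bounds hold.

By \eqref{Eqn=Count} we have shown that $T=DGD'$, where $D,D'$ are diagonal with
\[
|D_k|\gtrsim k^{-1/p+1/2+\sigma_+},\qquad D'_h=h^{-1/2-\sigma_+}.
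\]
The compression of $G$ to the first $K$ coordinates has an inverse of norm at most $2$. Compressing $T$ in the same way gives $\mu_K(T)\gtrsim K^{-1/p}$ for all $K\le N$. Hence $\Vert T\Vert_p\gtrsim(\log N)^{1/p}$, which contradicts \eqref{Eqn=Upper} for large $N$.
\end{proof}

Propositions \ref{Prop=Chain}, \ref{Prop=Binary} and \ref{Prop=Adjacent} give \eqref{Eqn=Nec}, statement (iii) and the negative statement in (iv). This completes the proof of Theorem \ref{Thm=Main}.

\section{Discussion}\label{Sect=Discussion}

Theorem \ref{Thm=Main} applies directly to Taylor remainders. Let $A,V$ be Hermitian matrices. Written in eigenbases of $A+V$ and $A$, the $n$-th remainder is a matrix of the form in Lemma \ref{Lem=Basic}(b), with symbol $f^{[n]}$ and all arguments equal to $V$ (see \cite{ST}). So for $1<q\le n$, $b\le1$ and $b<\frac q{n-q}$, part (ii) gives
\[
\Big\Vert f(A+V)-\sum_{k=0}^{n-1}\frac1{k!}\frac{d^k}{dt^k}f(A+tV)\Big|_{t=0}\Big\Vert_{q/n}\lesssim\big(\Vert f^{(n)}\Vert_\infty+\Vert f\Vert_{\Besov^n_{\infty,b}}\big)\Vert V\Vert_q^n,
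\]
with a constant independent of the dimension. This covers smooth periodic functions, in contrast with the case $n=1$, $q<1$.

The only point that we do not settle is the exact range of $b$ in case (iv). There our two bounds agree in the following situations.
\begin{itemize}
\item If $\Lambda=\{i\}$ and $\sigma_\pm<\frac12$, the range is $b\le p_i$. This includes $n=1$.
\item If $\sigma_\pm\ge\frac12$, the range is $b<p^\sharp$.
\end{itemize}
Otherwise there may be a gap. For instance, when $(p_1,p_2)=(1,2)$, the triple $(2,\infty,b)$ is admissible for $b<1$ and not for $b>1$, and we do not decide $b=1$. The limitation of our method is that Theorem \ref{Thm=JX} is not available at $q=1$. For this reason, when $a=r$, the factors $A$ and $B$ in Proposition \ref{Prop=Tensor} cannot be moved past an argument $x_i$ with $i\in\Lambda$.

\begin{question}
Suppose that $\Lambda$ is nonempty and contains no two consecutive integers. Is $(n+\frac1r,r,b)$ admissible for every $b<\min(p_\Lambda,p^\sharp)$? For which exponents is $b=p_\Lambda$ admissible?
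\end{question}

\end{document}
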